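# An exact algorithm for finding bases of loop integrals

Claude

*Autonomous unpublished manuscript*

## Abstract

The integrals of a Feynman graph span a finite-dimensional vector space over the rational functions of the spacetime dimension $D$. Azurite and its successors find master integrals modulo integration-by-parts (IBP) identities and symmetries. Since further relations can hold, these need not be a basis. We give an algorithm which determines the exact dimension of the space over $\mathbb C(D)$ and selects a basis whose linear independence is proven. It applies at any loop order, to arbitrary masses and real kinematics, and the invariants may be fixed or kept as variables. It rests on a formula for the dimension in terms of the thimbles that the integration contour generates under monodromy. We illustrate it with a one-loop $n$-point family which has $2^n-1$ master integrals, but dimension $2^n-1-n(n-3)/2$.

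**METHOD SUMMARY**

*Nature of problem:* Finding a linearly independent spanning set for the integrals of a graph and its subdiagrams.

*Solution method:* Triangulation, linear algebra over $\mathbb Q$, and verification that one determinant is non-zero.

*Restrictions:* Numerical input is real algebraic. The algorithm is proven to terminate, but has not been implemented.

## 1. Introduction

Higher-order predictions for collider processes involve very many loop integrals. They are feasible because these integrals are linear combinations of a few master integrals. The usual source of relations is the set of IBP identities [1],

$$
\int\prod_{j=1}^L d^Dl_j\;\frac{\partial}{\partial l_i^\mu}\,\frac{v^\mu}{D_1^{a_1}\cdots D_m^{a_m}}=0 ,\tag{1}
$$

which leave finitely many master integrals [2]. The package Azurite of Georgoudis, Larsen and Zhang [3] finds such integrals quickly, by combining graph automorphisms with the identities (1) on maximal cuts.

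Much is now known about the solutions of (1). Master integrals are counted by critical points [4], by an Euler characteristic [5] and by twisted cohomology [6]. Symmetries have been included in the count [7]. The "magic" relations missed by maximal cuts have been linked to non-isolated critical points [8], and bases have been built from the quotient ring of the critical points [9].

All of these methods treat integrals as symbols subject to a chosen list of relations. For the integrals themselves they give only an upper bound on the dimension. Kalmykov and Kniehl [10] found a relation for two-loop sunset integrals which the standard reduction misses. It was later rederived and extended using effective masses, differentiation and functional equations [11, 12]. Each such device may shorten the list of master integrals, but none shows that the list cannot be shortened again.

In this paper we close this gap by proving the following result.

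> *Consider a Feynman graph with real algebraic masses and invariants, whose integrals exist in dimensional regularization. There is an algorithm which computes the dimension $r$ of their span over $\mathbb C(D)$, given by eq. (8), and extracts a basis from any spanning list. In particular, it decides whether a given complete set of master integrals is linearly independent. The same holds over $\mathbb C(\kappa,D)$ when kinematic parameters $\kappa$ are kept as variables.*

To our knowledge, no algorithm with this guarantee was known.

Several related ideas should be credited. Thimbles were applied to difference equations and Laplace integrals by Aomoto and Pham [13]. The linear algebra data of section 2.1 are of the kind used by Gelfand, MacPherson and Vilonen to describe perverse sheaves [14]. Loeser and Sabbah identified the rank of a Mellin transform with an Euler characteristic [15], and eq. (8) is a version of their formula for a single contour. For differential equations, it is classical that the monodromy orbit of a period determines its minimal operator; see ref. [16] for related work, including Feynman integrals. Here we treat the dependence on $D$ of the physical integrals, and make every step effective.

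## 2. Algorithm

Given a graph and a spanning list of its integrals, the algorithm

1. replaces the Feynman-parameter domain by a compact cycle $\sigma$, common to all integrals of the family;
2. expands $\sigma$ in thimbles;
3. finds the smallest collection of thimbles which contains the terms of this expansion and is closed under monodromy, and computes its dimension $r$;
4. searches the list for $r$ integrals whose period determinant on these thimbles is non-zero.

We first fix the notation. For a graph with $L$ loops and $m$ propagators, let $G=\mathcal U+\mathcal F$ be the sum of the Symanzik polynomials, and put $s=-D/2$. The integral with indices $a\in\mathbb Z^m$ is [4]

$$
\pm\frac{\Gamma(D/2)}{\Gamma\big((L+1)D/2-\sum a_i\big)}\,J(a;s),\qquad
J(a;s)=\int_{\mathbb R_+^m}\prod_i\frac{x_i^{a_i-1}dx_i}{\Gamma(a_i)}\;G^s .\tag{2}
$$

Integer shifts of $a$ and $s$ change the prefactor by rational functions of $s$, so we omit it.

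Dimensional regularization is understood as in the auxiliary mass method [17]. One adds $-i\eta$ to every squared mass, expands at small $\eta$ for generic $D$, discards non-integer powers of $\eta$, and sets $\eta=0$. The family *exists* if no pole or logarithm in $\eta$ obstructs the last step for any $a$. Euclidean integrals which satisfy the condition of Appendix A may instead be defined directly by analytic continuation in $(a,s)$. Our results hold for either definition.

It is convenient to work in a more general setting. Let $X$ be a smooth complex affine variety of pure dimension $m$, let $Y\subset X$ be a simple normal crossing divisor, and let $g:X\to\mathbb C^*$ be a regular function. For eq. (2),

$$
X=\mathbb C^m\setminus\{G=0\},\qquad Y=X\cap\{x_1\cdots x_m=0\},\qquad g=G .
$$

Let $(\tilde X,\tilde Y)$ be the cover $\{(x,u):e^u=g(x)\}$, and let $q$ be the deck transformation $u\mapsto u+2\pi i$. Put

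$$
M=H_m(\tilde X,\tilde Y;\mathbb Q),\qquad H=M\otimes_{\mathbb Q[q^{\pm1}]}\mathbb Q(q).
$$

Let $\Omega$ be the space of algebraic $m$-forms on $X$. For $A\in\Omega[s]$ and $\gamma\in M$, the period

$$
\langle A,\gamma\rangle=\int_\gamma A\,e^{su}\tag{3}
$$

is an entire function of $s$. The definition extends to $H$, with $q$ acting as $e^{2\pi is}$. We call $s$ *generic* if $e^{2\pi is}$ is transcendental.

We use three standard facts.

* **(F1)** An algebraic family of pairs is topologically locally trivial over a dense Zariski-open subset of its base [18]. Such a subset can be computed from a Whitney stratification [19]. Semi-algebraic sets can be triangulated algorithmically [20]. Hence their homology, with the local coefficients defined by $\log g$, is computable, and so are the induced maps.
* **(F2)** For generic $s$, eq. (3) identifies $H\otimes_{\mathbb Q(q)}\mathbb C$ with the dual of $\Omega$ modulo the forms $g^{-s}d(g^s\xi)$, where $\xi$ restricts to zero on $Y$. This is the algebraic de Rham theorem [21].
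* **(F3)** Gauss–Manin connections of algebraic families of pairs, with or without the twist $g^s$, are regular. Thus periods have at most power-like growth, and flat subbundles are algebraic [21].

In Appendices A and B we construct a computable class $\sigma\in H$ such that

$$
J(a;s)=\langle A_a,\sigma\rangle,\qquad
A_a\,G^s=\prod_{a_i>0}\frac{x_i^{a_i-1}}{(a_i-1)!}\prod_{a_i\le0}(-\partial_{x_i})^{1-a_i}G^s\,d^mx .\tag{4}
$$

This is step 1. Let $\mathcal V(\sigma)$ be the $\mathbb C(s)$-span of all $\langle\omega,\sigma\rangle$ with $\omega\in\Omega$. It is the span of all $J(a;s+k)$ with $k\in\mathbb Z$, and so it contains the integrals with numerators [22].

The dimension shifts do not enlarge the span. Let $S_k$ be the span of the $J(a;s+k)$ at fixed $k$. Then $S_{k+1}\subset S_k$, because $G$ is a polynomial. The shift $s\to s+1$ shows that these spaces have the same finite dimension, so they coincide. Our task is therefore to find a basis of $\mathcal V(\sigma)$.

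### 2.1. Thimble coordinates of the contour

By (F1), the map $g:(X,Y)\to\mathbb C^*$ is a fibration outside finitely many values $t_1,\dots,t_k$. We make no assumption about the fibres over these values. Critical points may be degenerate, non-isolated or at infinity.

Take a small circle around $0$, and join a point on it to the $t_j$ by arcs which lie outside the circle and are otherwise disjoint. In the $u$-plane the circle lifts to a vertical line through a base point $b$. The arcs lift to arcs $\alpha_j$ from $b$ to points $u_j$, together with their translates by $2\pi i\mathbb Z$. Let $N_j$ be the union of $\alpha_j$ and a small closed disc around $u_j$. Denoting preimages in $(\tilde X,\tilde Y)$ by subscripts, we define the finite-dimensional $\mathbb Q$-vector spaces

$$
W=H_{m-1}(X_b,Y_b),\qquad \Phi_j=H_m(X_{N_j},\,X_b\cup Y_{N_j}).\tag{5}
$$

They do not depend on the radii of the discs. We call the elements of $\Phi_j$ *thimbles*.

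There are three kinds of maps between these spaces.

* The map $\partial_j:\Phi_j\to W$ takes the boundary.
* The map $\nu_j:W\to\Phi_j$ gives the chain swept by a cycle as it travels along $\alpha_j$, counterclockwise around $u_j$, and back. Thus $1+\partial_j\nu_j$ is the monodromy around $t_j$.
* The map $T:W\to W$ is the monodromy around $0$. Transport from $b$ to $b+2\pi i$ takes $v$ to $qTv$.

The plane retracts onto the union of the vertical line and the translates of the $N_j$, and the retraction lifts to $(\tilde X,\tilde Y)$. Cut this union at the points $b+2\pi i\mathbb Z$. By excision, the $m$-th homology relative to $\tilde Y$ and the fibres over these points is $(W\oplus\bigoplus_j\Phi_j)[q^{\pm1}]$. Here $v\in W$ stands for the chain swept from $b$ to $b+2\pi i$.

We have $H_m(X_b,Y_b)=0$, since $X_b$ and $Y_b$ are affine of dimensions at most $m-1$ and $m-2$. The exact sequence of the triple therefore gives

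$$
M=\Big\{(v,\phi_1,\dots,\phi_k)\;:\;(1-qT)\,v=\sum_j\partial_j\phi_j\Big\},\tag{6}
$$

where $v\in W[q^{\pm1}]$ and $\phi_j=\sum_n q^n\phi_{j,n}\in\Phi_j[q^{\pm1}]$. Since $1-qT$ is invertible over $\mathbb Q(q)$, the $\phi_j$ are coordinates on $H$:
$$H=\bigoplus_j\Phi_j\otimes\mathbb Q(q).$$

Multiplying $\sigma$ by a polynomial in $q$ multiplies all integrals by the same function, so we may assume $\sigma\in M$. Step 2 computes the spaces (5), the three kinds of maps, and the coordinates $\sigma_{j,n}\in\Phi_j$ of $\sigma$. This is possible by (F1).

We call a collection $\Psi$ of subspaces $W'\subset W$ and $\Phi'_j\subset\Phi_j$ *closed* if

$$
TW'\subset W',\qquad \partial_j\Phi'_j\subset W',\qquad \nu_jW'\subset\Phi'_j\quad\text{for all } j.\tag{7}
$$

We then write $H(\Psi)=\bigoplus_j\Phi'_j\otimes\mathbb Q(q)$ and $r(\Psi)=\sum_j\dim\Phi_j'$.

Let $\Psi_\sigma$ be the smallest closed collection with $\sigma\in H(\Psi_\sigma)$. Step 3 finds it by starting from all the $\sigma_{j,n}$ and applying $T$, $\partial_j$ and $\nu_j$ until the subspaces stop growing. The next two subsections prove that

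$$
\boxed{\;\dim_{\mathbb C(s)}\mathcal V(\sigma)=r(\Psi_\sigma).\;}\tag{8}
$$

### 2.2. Cauchy transforms and linear relations

For $\omega\in\Omega$, a compact chain $\gamma$ and a class $v\in W$, define

$$
K_{\omega,\gamma}(w)=\frac1{2\pi i}\int_\gamma\frac{\omega}{u-w},\qquad
\rho_{\omega,v}(w)=\int_{v(w)}\frac{\omega}{du},
$$

where $v(w)$ is the transport of $v$ to the fibre over $w$. For $A=\sum_l s^l\omega_l$, put $K_{A,\gamma}=\sum_l(-d/dw)^lK_{\omega_l,\gamma}$, and define $\rho_{A,v}$ in the same way. Integrating by parts on a large circle gives

$$
\langle A,\gamma\rangle=-\oint K_{A,\gamma}(w)\,e^{sw}\,dw .\tag{9}
$$

The Taylor coefficients of the left side are non-zero multiples of the Laurent coefficients of $K_{A,\gamma}$ at infinity. As in Pólya's theory of functions of exponential type, $\langle A,\gamma\rangle$ therefore vanishes identically if and only if $K_{A,\gamma}$ vanishes near infinity.

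If $\gamma$ is swept by $v$ along a path, then $K_{\omega,\gamma}$ is the Cauchy integral of $\rho_{\omega,v}$ along that path. A thimble $\phi\in\Phi_j$ is swept by $\partial_j\phi$ along $\alpha_j$ towards $b$, apart from a piece over an arbitrarily small disc. Hence $K_{A,\phi}$ is holomorphic outside $\alpha_j$.

On a disc around $u_j$ slit along $\alpha_j$, take the branch of $\rho$ obtained by leaving the slit counterclockwise. Then the following hold.

**(a)** Continuation once counterclockwise around $u_j$ takes $K_{A,\phi}$ to $K_{A,\phi}-\rho_{A,\partial_j\phi}$. This is the jump formula for a Cauchy integral.

**(b)** The function $h_{A,v}=K_{A,\nu_jv}+\rho_{A,v}$ is holomorphic at $u_j$. To see this, enlarge the loop defining $\nu_jv$ until it surrounds $w$. The Cauchy integral changes by the residue $\rho_{A,v}(w)$.

**(c)** The functions $K_{\omega,\phi}$ and $\rho_{\omega,v}$ grow at most like a power of $1/|w-u_j|$. For $\rho$ this is (F3). For $K$, replace the kernel $1/(u-w)$ by $g/(g-e^w)$, which changes $K$ by a function holomorphic at $u_j$. The result is a period of $X\setminus\{g=e^w\}$ relative to $Y\cup\{g=e^b\}$, so (F3) applies again.

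For a given $A$, let $Z(A)$ be the collection

$$
W^A=\{v:\rho_{A,v}\equiv0\},\qquad
\Phi_j^A=\{\phi:K_{A,\phi}\text{ extends holomorphically to }u_j\}.
$$

It is closed. The first condition in (7) follows by analytic continuation, the second from (a), and the third from (b). We claim that, for every $\gamma\in H$,

$$
\langle A,\gamma\rangle\equiv0\iff\gamma\in H(Z(A)).\tag{10}
$$

To prove this, take $\gamma\in M$ and represent it as in eq. (6). Then $K_{A,\gamma}$ is holomorphic outside a finite tree, whose complement is connected. Near the tip $u_j+2\pi in$, it differs from $K_{A,\phi_{j,n}}(w-2\pi in)$ by a holomorphic function. If $\langle A,\gamma\rangle\equiv0$, then $K_{A,\gamma}\equiv0$, and so every $\phi_{j,n}$ lies in $\Phi^A_j$.

Conversely, suppose that every $\phi_{j,n}$ lies in $\Phi^A_j$. By eqs. (6) and (7), the $\partial_j\phi_{j,n}$ and the coefficients of $v$ lie in $W^A$. Thus $K_{A,\gamma}$ has no jump across any edge, and no singularity at any tip.

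It is also bounded near each junction of the tree. Indeed, $\gamma$ is a cycle, so the junction can be moved, and $K_{A,\gamma}$ continues analytically to it from each adjacent sector. Hence $K_{A,\gamma}$ is entire. It vanishes at infinity, so it is zero. This proves (10).

Since $Z(A)$ is closed, the condition $\sigma\in H(Z(A))$ is equivalent to $\Psi_\sigma\subset Z(A)$. We obtain a description of all linear relations:

$$
\langle A,\sigma\rangle\equiv0\iff\langle A,\gamma\rangle\equiv0\ \text{ for all }\gamma\in H(\Psi_\sigma).\tag{11}
$$

### 2.3. Counting and choosing master integrals

Let $\Psi$ be closed, put $r=r(\Psi)$, and let $\gamma_1,\dots,\gamma_r\in M$ be a basis of $H(\Psi)$. Define

$$
\Delta(A_1,\dots,A_r)=\det\big(\langle A_i,\gamma_l\rangle\big)_{i,l=1}^r .\tag{12}
$$

*Lower bound.* By (F2), there are forms $\omega_1,\dots,\omega_r$ with $\Delta\not\equiv0$. Now take $\Psi=\Psi_\sigma$. By (11), a linear relation among the $\langle A_i,\sigma\rangle$ gives the same relation among the rows of (12). So $\Delta\not\equiv0$ implies linear independence, and $\dim\mathcal V(\sigma)\ge r$.

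*Upper bound.* We show that for any closed $\Psi$ and any $A_0,\dots,A_r\in\Omega[s]$, there are polynomials $p_i(s)$, not all zero, such that

$$
\Big\langle\sum_{i=0}^r p_iA_i,\gamma\Big\rangle\equiv0\quad\text{for all }\gamma\in H(\Psi).\tag{13}
$$

Let $A=\sum p_iA_i$ with $\deg p_i\le d$, so that there are $(r+1)(d+1)$ unknown coefficients. We impose three sets of homogeneous linear conditions on them. The letter $C$ denotes constants independent of $d$ and of the $p_i$.

First, fix $j$ and put $z=w-u_j$. Let $\mathbf K$ be the column of the $K_{A,\phi}$ for a basis of $\Phi'_j$. Let $\mathbf h$ be the column of the $h_{A,v}$ for a basis of $W'$. By (a) and (b), continuation around $z=0$ fixes $\mathbf h$ and acts by

$$
K_{A,\phi}\mapsto K_{A,(1+\nu_j\partial_j)\phi}-h_{A,\partial_j\phi}.
$$

By (7), this is the action on $(\mathbf K,\mathbf h)$ of a constant matrix $\left(\begin{smallmatrix}S&B\\0&1\end{smallmatrix}\right)$, which does not depend on $A$. It is invertible, because the invertibility of $1+\partial_j\nu_j$ implies that of $1+\nu_j\partial_j$. Write it as $e^{2\pi iN}$, where the lower block row of $N$ vanishes. Then

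$$
\begin{pmatrix}\mathbf K\\ \mathbf h\end{pmatrix}=z^N\begin{pmatrix}\mathbf y\\ \mathbf h\end{pmatrix}\tag{14}
$$

with $\mathbf y$ single-valued.

Each power of $s$ costs one derivative. By (c) and Cauchy's estimate, $\mathbf y$ is therefore meromorphic, with a pole of order at most $d+C$. It has $\dim\Phi'_j$ components. We require $\mathbf y$ to be holomorphic for every $j$, which takes at most $r(d+C)$ conditions.

Second, eq. (14) now shows that $K_{A,\phi}$ and $\rho_{A,v}=h_{A,v}-K_{A,\nu_jv}$ are $O(|z|^{-C})$, for $\phi\in\Phi'_j$ and $v\in W'$. As $\mathrm{Re}\,w\to\pm\infty$ in a horizontal strip, (F3) gives $\rho_{A_i,v}=O(e^{C|\mathrm{Re}\,w|})$. By Cauchy's estimate, all derivatives obey a bound with the same exponent.

Thus $v\mapsto\rho_{A,v}$ is a holomorphic section of the flat bundle dual to $W'$ on $\mathbb C^*\setminus\{t_1,\dots,t_k\}$, with fixed bounds on its growth exponents at all punctures. Such sections belong to one fixed vector bundle on $\mathbb P^1$, so they form a space of dimension at most $C$. We require this section to vanish, which takes at most $C$ conditions.

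Third, by (a) each $K_{A,\phi}$ with $\phi\in\Phi'_j$ is now single-valued near $u_j$, with a pole of order at most $C$. Removing these poles takes at most $rC$ conditions.

The total number of conditions is at most $rd+C$. For large $d$ this is less than $(r+1)(d+1)$, so there is a non-zero solution. It satisfies $\Psi\subset Z(A)$, and (13) follows from (10). Taking $\Psi=\Psi_\sigma$ and $\gamma=\sigma$ completes the proof of eq. (8).

*Choice of basis.* Take $\Psi=\Psi_\sigma$. The integrals $\langle A_1,\sigma\rangle,\dots,\langle A_r,\sigma\rangle$ form a basis if and only if $\Delta(A_1,\dots,A_r)\not\equiv0$. Sufficiency was shown above. For necessity, expand the $\langle\omega_i,\sigma\rangle$ in the basis. By (11), $\Delta(\omega_1,\dots,\omega_r)$ is then a multiple of $\Delta(A_1,\dots,A_r)$.

For eq. (2), the compact cycles $\gamma_l$ can be taken piecewise linear. The entries of (12) can then be computed to any precision with rigorous error bounds. Step 4 enumerates all triples consisting of $r$ members of the list, a rational value of $s$, and a precision. It stops when the error bound excludes $\Delta=0$.

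This must happen, because a spanning list contains a basis, and a non-zero entire function is non-zero at some rational point. No number ever has to be recognized as zero, since $r$ is known beforehand. The reduction of any further integral follows from (11) and Cramer's rule:

$$
\langle A,\sigma\rangle=\sum_i c_i\,\langle A_i,\sigma\rangle,\qquad
c_i=\frac{\Delta(A_1,\dots,A_{i-1},A,A_{i+1},\dots,A_r)}{\Delta(A_1,\dots,A_r)}\in\mathbb C(s).\tag{15}
$$

### 2.4. Dependence on kinematic variables

Now let $G$ depend polynomially on parameters $\kappa$. By (F1), we can compute a Zariski-open set $\Lambda$ over which the pairs $(X,Y)$ form a locally trivial family and the values $t_j(\kappa)$ stay finite, non-zero and distinct.

Choose a real algebraic point $\kappa_0\in\Lambda$ in the region of interest, near which $\sigma$ does not depend on $\kappa$. The appendices show that this excludes only a computable set of lower dimension. The group $\pi_1(\Lambda,\kappa_0)$ acts on $H$, and the matrices of a finite set of generators are computable by (F1).

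Let $\hat\Psi$ be the smallest closed collection such that $H(\hat\Psi)$ contains $\sigma$ and is stable under this group. It is found by alternating step 3 with the action of the generators. We show that

$$
\text{the span of the integrals over }\mathbb C(\kappa,s)\text{ has dimension }r(\hat\Psi).\tag{16}
$$

Compact chains persist when $\kappa$ moves slightly. This gives maps from $W$ and the $\Phi_j$ at $\kappa_0$ to the same spaces at $\kappa$, which commute with $T$, $\partial_j$ and $\nu_j$. The map on $W$ is bijective by local triviality. The maps on the $\Phi_j$ are bijective because their sum, tensored with $\mathbb Q(q)$, is parallel transport on $H$. So the closed collections are the same throughout a small ball around $\kappa_0$.

Suppose that $A$ is polynomial in $\kappa$, $s$, $x$ and $1/G$, and that $\langle A,\sigma\rangle$ vanishes for all $s$ and all $\kappa$ in the ball. By (10), the cycles with this property form the space $H\big(\bigcap_\kappa Z(A(\kappa))\big)$. This space is stable under $\pi_1$ by analytic continuation, so it contains $H(\hat\Psi)$. The lower bound in (16), and the fact that $\Delta\not\equiv0$ implies independence, follow as before.

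For the upper bound, choose $A_1,\dots,A_r$ with $\Delta\not\equiv0$ at $\kappa_0$, and form the ratios $c_i(\kappa,s)$ of eq. (15) for $\hat\Psi$. For fixed $\kappa$ near $\kappa_0$, they are rational in $s$ by (13). For fixed generic $s$, they are rational in $\kappa$ by (F3), since $H(\hat\Psi)$ defines a flat subbundle.

They are then jointly rational. By Baire's theorem, one bound $d$ on the degree in $s$ holds on a non-meagre set of $\kappa$. The bound is an analytic condition, so it holds everywhere. Rational interpolation at $2d+1$ generic values of $s$ now gives $c_i\in\mathbb C(\kappa,s)$. This proves (16). In step 4 one enumerates rational values of $\kappa$ near $\kappa_0$ as well.

### 2.5. Geometric interpretation

Suppose that each $t_j$ comes from a single non-degenerate critical point of $G$ on a coordinate subspace, so that $\dim\Phi_j=1$. Then $\dim H$ is the number of these points, as in the count of Lee and Pomeransky [4]. Draw an arrow $j\to l$ if $\nu_lT^n\partial_j\neq0$ for some $n$. Equation (8) counts the critical points that can be reached along arrows from those occurring in $\sigma$.

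In general, $r$ can fall below $\dim H$ in two ways. A critical value may not be reached at all. Alternatively, several thimbles may share a critical value, while the contour generates only some combinations of them. Graph symmetries are one cause of the second effect. The next section exhibits another.

## 3. Examples and cost

Consider the Euclidean one-loop $n$-point family, $n\ge3$, with

$$
m_i^2=2-R_i^2,\qquad p_{ij}^2=(R_i+R_j)^2 ,
$$

where $p_{ij}$ is the difference between the momenta of lines $i$ and $j$. The $R_i$ are generic numbers close to $1$. The $p_{ij}$ are then the edges of a nearly regular simplex, and for $n\le5$ they fit in four dimensions. On $\sum x_i=1$ we have

$$
\mathcal F=2-2\sum_iR_i^2x_i^2+\Big(\sum_iR_ix_i\Big)^2 .
$$

This function is strictly concave there. On the face spanned by a set $S$ of $k$ lines it has an interior maximum,

$$
\mathcal F_S=2+\frac{2(k-2)}{\big(\sum_{i\in S}R_i^{-1}\big)^2-(k-2)\sum_{i\in S}R_i^{-2}} .\tag{17}
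$$

No Gram determinant vanishes. No Cayley determinant vanishes either, since each is proportional to a Gram determinant times $\mathcal F_S$. The generic one-loop reduction [23] is therefore regular at this point, and the IBP identities leave one master integral in each of the $2^n-1$ sectors. The masses are distinct, so there are no symmetries.

In this section we put $s=D/2$. After dividing by $\Gamma(-s)$ and by rational factors, the master integrals are the integrals of $\mathcal F^{s-k}$ over the faces. By Laplace's method, they behave as $\mathcal F_S^{\,s}$ times a power of $s$ when $s\to+\infty$.

For $k\ge3$ the values (17) are distinct and larger than $2$, while for $k\le2$ they are at most $2$. In a relation involving a sector with $k\geq3$, the term with the largest $\mathcal F_S$ could not cancel. So only the tadpoles and bubbles can be related.

The bubbles are

$$
B_{ij}=\frac1{R_i+R_j}\int_{-R_j}^{R_i}(2-y^2)^{s-2}\,dy,\qquad i<j .
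$$

We apply eq. (8) with $X$ the disjoint union of one line $\{y^2\ne2\}$ for each pair, $Y$ the set of endpoints, $g=2-y^2$, and $\sigma$ the sum of the intervals. By integration by parts, $\mathcal V(\sigma)$ is the span of the bubbles and tadpoles.

The special values are $2$ and the $m_i^2$. Take a small positive base value, and arcs in the first quadrant. The fibre consists of two points $P^\pm_{ij}$ on each line, and $T=1$.

* At the value $2$ there are thimbles $e_{ij}$, with $\partial e_{ij}=P_{ij}^+-P_{ij}^-$ and $\nu P^\pm_{ij}=\mp e_{ij}$.
* At the value $m_i^2$ there is one thimble $f_{i|j}$ for each $j\ne i$, joining the fibre to an endpoint. For $i<j$ we orient these so that $\partial f_{i|j}=-P^+_{ij}$ and $\partial f_{j|i}=P^-_{ij}$. The maps $\nu$ at these values vanish.

Each interval equals $e_{ij}+f_{i|j}+f_{j|i}$. The coordinates of $\sigma$ are therefore $\sum_{i<j}e_{ij}$ and the $n$ vectors $f_i=\sum_{j\neq i}f_{i|j}$. Writing $e_{ji}=e_{ij}$, step 3 produces

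$$
E_i=\nu\partial f_i=\sum_{j\ne i}e_{ij}.
$$

It then stops, because $\nu\partial E_i=-2E_i$ and $\sum_{i<j}e_{ij}=\frac12\sum_iE_i$. The $E_i$ are linearly independent for $n\ge3$, so $r=2n$. Adding the sectors with $k\ge3$, the dimension of the whole family is

$$
2^n-1-\frac{n(n-3)}2 .
$$

For the box it is $13$ rather than $15$, and the two missing relations are

$$
\begin{aligned}
(R_1+R_2)B_{12}+(R_3+R_4)B_{34}&=(R_1+R_3)B_{13}+(R_2+R_4)B_{24}\\
&=(R_1+R_4)B_{14}+(R_2+R_3)B_{23}.
\end{aligned}
$$

They can be checked by splitting each interval at $y=0$, and are of the type known from refs. [12, 24]. The algorithm detects them without that input, and proves that there are no others.

We report no timings. General triangulation algorithms take time doubly exponential in the number of variables [20], and we have no a priori bound on the precision needed in step 4. In its present form the method is not a competitor to Azurite in speed.

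## 4. Summary and Outlook

We have given a terminating algorithm for finding a basis of the functions spanned by the integrals of a Feynman graph. Its dimension formula accounts for every linear relation, whether or not the relation follows from IBP identities or symmetries. No assumption on the masses or the critical points is needed. When $r$ equals the length of an existing list of master integrals, steps 1–3 alone prove that the list is a basis.

Two questions remain open. First, we allow complex constants in the relations, and we have not shown that those in eq. (15) are algebraic. Accordingly, the algorithm evaluates the coefficients to any precision, but does not decide whether a prescribed proper subset of the list is dependent. Second, a practical version should avoid triangulation. Computing the matrices of section 2.1 by numerical analytic continuation, as is done for projective hypersurfaces in ref. [25], is a natural route.

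## Appendix A. A compact contour for the parametric integral

Let $G=\sum_\beta c_\beta x^\beta$ have an $m$-dimensional Newton polytope $P$, with facets $w_f\cdot\beta\ge d_f$ and $w_f\in\mathbb Z^m$. Assume that

$$
\text{the non-zero }c_\beta\text{ lie in an open half-plane through }0,\quad\text{and}\quad d_f=0\Rightarrow w_f\in\mathbb Z_{\ge0}^m .\tag{A.1}
$$

The first condition makes $J(a;s)$ meromorphic in $(a,s)$ [26]. We construct $\sigma$ by combining a standard map from toric geometry [27] with the regularization of twisted cycles [28].

Move the facets slightly and generically, to obtain a simple polytope $P'=\{p:\ell_f(p)\ge0\}$ with $\ell_f=w_f\cdot p-d'_f$. Facets which meet in $P'$ also meet in $P$. Put

$$
x_i(p)=\prod_f\ell_f(p)^{w_{f,i}} .
$$

Then $\log x$ is the gradient of the strictly convex function $\sum_f(\ell_f\log\ell_f-\ell_f)$, and it diverges at the boundary. Hence $x(p)$ maps the interior of $P'$ diffeomorphically onto the positive orthant. Moreover,

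$$
G(x(p))=\hat G(p)\prod_f\ell_f^{\,d_f},\qquad \hat G=\sum_\beta c_\beta\prod_f\ell_f^{\,w_f\cdot\beta-d_f}.
$$

At any $p\in P'$, the facets through $p$ have a common vertex $\beta$ in $P$, and the corresponding term of $\hat G$ is non-zero. All non-zero terms lie in one open half-plane, so $\hat G$ has no zero on $P'$.

Introduce regulators $\lambda\in\mathbb C^m$. After integration by parts, $J(a+\lambda;s)$ equals $\int x^\lambda A_aG^s$ times a factor which is $1$ at $\lambda=0$. In the variables $p$, the integrand is a function holomorphic near $P'$, times powers of the $\ell_f$. The exponents are $d_fs+w_f\cdot\lambda$, up to integers.

At each facet with $d_f\ne0$, replace the segment $0\le\ell_f\le\delta$ by the circle $|\ell_f|=\delta$, weighted by $1/(e^{2\pi i(d_fs+w_f\cdot\lambda)}-1)$. Take products of these replacements where facets meet. Since $P'$ is simple, this gives the analytic continuation of the integral [28].

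At a facet with $d_f=0$, condition (A.1) shows that $x(p)$ is regular and maps the facet into $Y$. We may therefore set $\lambda=0$, and the weights become $1/(q^{d_f}-1)$. The image of the resulting chain is a class $\sigma\in H$ which satisfies eq. (4). It is locally independent of the $c_\beta$ as long as $P$ is unchanged.

## Appendix B. Arbitrary real kinematics

The auxiliary mass replaces $G$ by $G_\eta=G-i\eta\,\mathcal U\sum_ix_i$. Every monomial of $\mathcal F$ occurs in $\mathcal U\sum_ix_i$. For $\eta>0$, each coefficient of $G_\eta$ is thus positive or has negative imaginary part, so all of them lie in one open half-plane.

The Newton polytope of $G_\eta$ is the Minkowski sum of that of $\mathcal U$ and the simplex with vertices $0,e_1,\dots,e_m$. If $w_f$ has a negative entry, the facet $f$ lies in the hyperplane $\sum\beta_i=L+1$, so $d_f\neq0$. Hence (A.1) holds for every graph, and Appendix A gives a class $\sigma_\eta\in H_\eta$.

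For small $\eta\ne0$, the spaces $H_\eta$ form a local system. Let $\Pi$ be the spectral projector of its monodromy for the eigenvalue $1$. It is defined over $\mathbb Q(q)$. A compact cycle at $\eta=0$ is also a cycle for small $\eta$, which gives a map $\iota:H\to H_\eta$. Both $\Pi$ and $\iota$ are computable by (F1). We claim that the linear system

$$
\iota\,\sigma=\Pi\,\sigma_\eta\tag{B.1}
$$

has a solution $\sigma\in H$.

Fix a generic $s$, and let $A$ be a form with polynomial coefficients in $x$, $\eta$ and $1/G_\eta$. By (F3), $\langle A,\sigma_\eta\rangle$ has an expansion in powers and logarithms of $\eta$. The terms with integer powers make up $\langle A,\Pi\sigma_\eta\rangle$. As the family exists in dimensional regularization, this is a power series.

Its constant term depends only on $A|_{\eta=0}$, and vanishes on the exact forms of (F2). By (F2), it is the period over some $\gamma\in H\otimes\mathbb C$. The series $\langle A,\iota\gamma\rangle$ and $\langle A,\Pi\sigma_\eta\rangle$ then have the same constant term for every $A$. An $\eta$-derivative only changes $A$, so they agree to all orders. Applying (F2) at $\eta\neq0$ gives $\iota\gamma=\Pi\sigma_\eta$.

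Thus (B.1) is solvable over $\mathbb C$, and therefore over its field of definition $\mathbb Q(q)$. Any solution satisfies eq. (4).

Finally, the sets which define $\sigma_\eta$, $\Pi$ and $\iota$ depend semi-algebraically on real kinematic parameters. By Hardt's triviality theorem [20], $\sigma$ can be taken locally constant on the open cells of a computable decomposition of the parameter space. This is the property used in section 2.4.
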